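# Approximating Multi-Criteria Min-ATSP within a Constant Factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the multi-criteria asymmetric traveling salesman problem (Min-ATSP) can be approximated within a universal constant factor. For every fixed number $k$ of objectives, our algorithm computes an approximate Pareto curve deterministically in polynomial time. Its ratio depends neither on $k$ nor on the number $n$ of vertices. The previous ratios were $\log n+\varepsilon$ and $O(k)$.

First, we round fractional tours on clusters of small diameter, losing only a constant factor in all objectives simultaneously. This step uses the recent strong thin tree theorem as a black box. Second, we reduce arbitrary instances to this case by means of a decomposition and a dynamic program. If tours may revisit vertices, the triangle inequality is not needed.

## 1 Multi-Criteria Asymmetric Traveling Salesman Problem

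### 1.1 Asymmetric Traveling Salesman Problem

In *Min-ATSP*, we are given a strongly connected directed multigraph $G=(V,E)$ with $n\ge2$ vertices and nonnegative edge weights. We look for a lightest *tour*, that is, a closed walk that visits every vertex. If $G$ is complete and the triangle inequality holds, then shortcuts turn any tour into a Hamiltonian cycle that is no heavier.

Frieze et al. [9] obtained a ratio of $\log_2 n$, and Asadpour et al. [1] obtained $O(\log n/\log\log n)$. The first constant ratio is due to Svensson et al. [20]. It has been lowered to $22+\varepsilon$ by Traub and Vygen [21], to less than $15$ by Vygen [22], and to about $12.26$ by Hajiaghayi and Yun [12].

Asadpour et al. build their tour from a *thin* spanning tree, which contains few edges of every cut. Optimally thin trees have recently been constructed.

**Theorem 1** (OpenAI [17])**.** *There are an absolute constant $C$ and a deterministic polynomial-time algorithm with the following property. Given an integer $\kappa\ge1$ and a $\kappa$-edge-connected loopless undirected multigraph, the algorithm returns a spanning tree that contains at most a $C/\kappa$ fraction of the edges of every cut.*

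Throughout, $C$ denotes this constant, which we take to be a positive integer.

### 1.2 Multi-Criteria Optimization

In *$k$-criteria Min-ATSP*, every edge has a weight vector $w(e)=(w_1(e),\dots,w_k(e))\in\mathbb Q_{\ge0}^k$. The weight of a walk is the sum of its edge weights, counted with multiplicity. Vectors are compared in each coordinate, also when the other side is a number.

A set $\mathcal P$ of tours is an *$\alpha$ approximate Pareto curve* if, for every tour $\tilde H$, some $H\in\mathcal P$ satisfies $w(H)\le\alpha\, w(\tilde H)$. An *$\alpha$ approximation algorithm* computes such a set. For background, see Papadimitriou and Yannakakis [19].

The formulation with multigraphs and closed walks follows Glaßer et al. [10], who use it for undirected graphs. By taking shortcuts, it contains the version studied by Manthey [15], where tours are Hamiltonian cycles and every $w_i$ satisfies the triangle inequality.

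### 1.3 Known Results

For three of the four standard variants of the TSP, ratios independent of $n$ and $k$ have long been known. Manthey and Ram [16] obtained $2+\varepsilon$ for the symmetric minimization problem; see [10] for improvements with two objectives. For the two maximization problems, Bläser et al. [4] obtained ratios of order $1/k$. Manthey [15] replaced these by $2/3-\varepsilon$ in the symmetric and $1/2-\varepsilon$ in the asymmetric case.

Min-ATSP has been the exception. Manthey [15] gave a randomized $\log n+\varepsilon$ approximation and asked for deterministic algorithms with better ratios. Alternatively, one can guess budgets $B_1,\dots,B_k$ and approximately minimize the single objective $\sum_i w_i/B_i$. With [12], this folklore method gives a ratio of about $12.3\,k$. The cost version of Theorem 1 in [17] also treats a single objective. We are not aware of any earlier ratio that is bounded independently of both $n$ and $k$.

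### 1.4 New Results

We remove the dependence on both parameters.

**Theorem 2.** *For every fixed $k$, there is a deterministic $1428\,C$ approximation algorithm for $k$-criteria Min-ATSP. Its running time on inputs of size $N$ is $N^{O(k^{10})}$.*

Thus all four variants have constant ratios for any fixed number of objectives. The theorem also gives a constant ratio for minimizing $\max_i w_i(H)$, or any other monotone norm of $w(H)$. The constant is large and improves on $12.3\,k$ only for large $k$. Some restriction on $k$ is necessary (Remark 12).

We outline the proof in Section 2. Its main part is a rounding theorem (Section 3). Section 4 decomposes a directed metric into clusters of small diameter, and Section 5 combines the two.

## 2 Idea for Multi-Criteria Min-ATSP

Let $x$ be a fractional tour with $w(x)\le1$. Single-objective algorithms write a constant multiple of $x$ as an upper bound on an average of tours. However, each of these tours might have weight $\Omega(k)$ in some objective. We need to combine parts of different solutions without losing connectivity or the balance of in- and out-degrees.

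To do so, we explore the graph in small portions. Each portion is found by a depth-first search along edges that are cheap for the objectives on which we have overspent so far. If the finished part of the search contains a well-connected set, we contract it and later span it by a thin tree. Otherwise, we buy the path on the stack. The finished part can then be ordered such that each member sends a constant amount of $x$ to earlier ones. Any choice of one such edge per member connects everything, so these edges can be chosen by rounding a flow.

Thin trees are used only inside small sets, and many small decisions average out over the objectives. What remains are $O(k^2)$ defects, such as the ends of the paths. Repairing them is cheap if the diameter is small. To arrange this, we decompose the vertices into a sequence of clusters in which an optimal tour rarely moves backward. A dynamic program then guesses the edges between the clusters.

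Several ingredients are borrowed:

- Completing a thin tree by a flow is due to Asadpour et al. [1]. For controlling the weight by removing trees repeatedly, see [18].
- Depth-first search is a known way to find long paths in locally expanding graphs [13]. Our rule for steering it is Blackwell's [3].
- The use of sparse basic solutions under several budgets follows Grandoni et al. [11].
- Section 4 constructs a directed low-diameter decomposition [2, 6]. Its loss is independent of $n$ because the metric is covered by few short paths.
- The closest relative of Section 5 is Li's reduction from Path ATSP to ATSP [14]. It also uses a reference solution, splits along distance levels, and guesses the edges between parts of small diameter. Related dynamic programs appear in [7, 8], and Zenklusen [23] solves linear programs inside a dynamic program.

## 3 Rounding with Several Objectives

We identify multisets of edges with their incidence vectors. For $z\in\mathbb Q^E$, let $w(z)=\sum_e z_e w(e)$, and let $\partial z(v)$ be the value of $z$ leaving $v$ minus the value entering $v$. For $A\subseteq V$, let $\delta^+(A)$ be the edges leaving $A$, and let $\delta(A)$ be the edges leaving or entering $A$. We write $d(A)=\sum_{v\in A}d(v)$, and likewise for edge sets. The unit vector of $v$ is $\chi_v$, and $\|\cdot\|$ is the $\ell_1$ norm.

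A *fractional instance* consists of a loopless directed multigraph $(V,E)$ with weights $w$, a partition of $V$ into *clusters*, a set $R\subseteq V$ of *roots*, and a rational vector $x\in[0,1]^E$, such that:

- **(F1)** Every edge lies within a cluster, and every cluster contains a root. For distinct $u,v$ in the same cluster, there is an edge $e$ from $u$ to $v$ with $w(e)\le1/k^2$. We call such edges *short*.
- **(F2)** The vector $\partial x$ is integral, and $x(\delta^+(S))\ge1$ for all nonempty $S\subseteq V\setminus R$.
- **(F3)** $w(x)\le1$.

**Theorem 3.** *Given a fractional instance, we can compute a multiset $Y$ of edges with*
$$\partial Y=(20C+8)\,\partial x\qquad\text{and}\qquad w(Y)\le328\,C$$
*that connects every vertex to a root when directions are ignored. The running time is polynomial, also in $k$.*

All computations in this section take polynomial time.

### 3.1 Flows

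The first lemma corrects an imbalance that is small on every cut.

**Lemma 4.** *Let $d\in\mathbb Q^V$ satisfy $|d(A)|\le\beta\,x(\delta(A))$ for all $A\subseteq V$. Then we can compute $z$ with $0\le z\le2\beta x$ and $\partial z=\beta\,\partial x-d$.*

*Proof.* Give each edge $e$ capacity $\beta x_e$ in both directions. By the max-flow min-cut theorem, there is a signed flow $f$ with $|f_e|\le\beta x_e$ and $\partial f=d$. Take $z=\beta x-f$. ∎

The second lemma rounds a flow and leaves few defects.

**Lemma 5.** *In any loopless directed multigraph with weights $w$, let $z\ge0$ be rational with $\partial z$ integral. Then we can compute an integral $z'$ with*
$$\lfloor z\rfloor\le z'\le\lceil z\rceil,\qquad w(z')\le2w(z),\qquad\|\partial z'-\partial z\|\le3k.$$

*Proof.* Compute a vertex $u$ of the polytope given by $\lfloor z\rfloor\le u\le\lceil z\rceil$, $\partial u=\partial z$, and $w(u)\le w(z)$. Let $\Gamma$ be the undirected multigraph formed by the edges on which $u$ is fractional, without isolated vertices. Since $\partial u$ is integral, all degrees in $\Gamma$ are at least two.

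The signed circulations supported on $\Gamma$ form a space of dimension at least $|E(\Gamma)|-|V(\Gamma)|$. If this exceeded $k$, some nonzero circulation would have weight zero, and $u$ would not be a vertex. Hence $\sum_v(\deg_\Gamma v-2)\le2k$. So the degrees that are at least three sum to at most $6k$.

Partition $\Gamma$ into maximal trails whose inner vertices have degree two. Traverse such a trail, and let $s_e=1$ for forward and $s_e=-1$ for backward edges. Since $\partial u$ is integral, all values $s_eu_e$ on the trail are congruent modulo one. Thus there is a $\theta\in[-\frac12,\frac12]$ that makes all $z'_e=u_e+s_e\theta$ on the trail integral. Do this for all trails, and put $z'_e=u_e$ outside $\Gamma$.

A value is rounded up only if it is at least $\frac12$, so $z'\le2u$. The vector $\partial u$ changes only at vertices of degree at least three, and there by at most half the degree. ∎

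### 3.2 Blocks and Trees

For $S\subseteq V$, let $x_S$ be the restriction of $x$ to the edges with both ends in $S$. A nonempty set $S\subseteq V\setminus R$ is a *block* if $x_S(\delta(A))\ge\frac14$ for all $\emptyset\ne A\subsetneq S$. In particular, every single vertex outside $R$ is a block.

Among disjoint blocks, a set $A$ splits at most $4x(\delta(A))$. Therefore, if $p_S$ and $q_S$ are probability distributions on each of some disjoint blocks $S$, then
$$\Bigl|\sum_S\bigl(p_S(A)-q_S(A)\bigr)\Bigr|\le4\,x(\delta(A))\qquad\text{for all }A\subseteq V.\tag{1}$$

The next lemma is our only use of Theorem 1. Spanning trees are meant in the undirected sense.

**Lemma 6.** *For every block $S$, we can compute a list of spanning trees of $S$ whose average is at most $32C\,x_S$. Every tree $T$ in the list satisfies $|T\cap\delta(A)|\le16C\,x_S(\delta(A))$ for all $A\subseteq V$.*

*Proof.* For $|S|=1$, take the empty tree. Otherwise, let $q=|E|$, $M=32Cq$, and $\kappa=2Cq$. Replace each edge $e$ within $S$ by $\lfloor Mx_e\rfloor$ undirected copies. Every cut of this multigraph has at least $M/4-q\ge2\kappa$ edges.

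Apply Theorem 1 with parameter $\kappa$ a total of $q$ times, each time deleting the tree found. After $j\le q$ deletions, every cut retains at least a fraction $(1-C/\kappa)^j\ge\frac12$ of its edges. So the multigraph remains $\kappa$-edge-connected.

Each tree has at most $\frac C\kappa M\,x_S(\delta(A))=16C\,x_S(\delta(A))$ edges in $\delta(A)$. Each edge $e$ occurs in at most $Mx_e=32Cq\,x_e$ of the $q$ trees. ∎

The *budget* of a block $S$ is
$$b(S)=\sum_{e\text{ with tail in }S}x_e\,w(e),$$
and its *size* is $\|b(S)\|$. By (F3), the budgets of disjoint blocks sum to at most $1$ in each objective. So their sizes sum to at most $k$.

Let $\lambda\in\mathbb Q^k_{\ge0}$. An edge $e\in\delta^+(S)$ with $x_e>0$ is *cheap* if
$$\lambda\cdot w(e)\le4\,\lambda\cdot b(S)\qquad\text{and}\qquad\|w(e)\|\le4\,\|b(S)\|.$$
By Markov's inequality, each condition fails on edges of total $x$-value at most $\frac14$. By (F2), the cheap edges leaving $S$ thus have $x$-value at least $\frac12$.

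A tree $T$ in the list for $S$ is *cheap* if
$$\lambda\cdot w(T)\le96C\,\lambda\cdot b(S)\qquad\text{and}\qquad\|w(T)\|\le96C\,\|b(S)\|.$$
Each condition fails for at most a third of the list, so a cheap tree exists.

### 3.3 Depth-First Search

Let $\sigma=1/(4k)$. The amount that a block *sends* to a set of vertices is the $x$-value of the edges from the block to that set. Algorithm 1 maintains a partition of $V\setminus R$ into open and closed blocks. The vector $g$ records overspending, and $g^+$ is its coordinate-wise positive part.

> **Algorithm 1: Computing blocks, trees, and paths**
>
> **Input:** a fractional instance
>
> **Output:** blocks, ordered by the time they are closed, and an edge set $F$
>
> Make each vertex of $V\setminus R$ an open block. Set $F\leftarrow\emptyset$ and $g\leftarrow0$. While there is an open block, do the following.
>
> 1. Set $\lambda\leftarrow g^+$.
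> 2. From any open block, run a depth-first search through the open blocks along cheap edges. Stop as soon as the stack is empty or the discovered blocks have total size at least $\sigma$. Let $P$ be the path of blocks on the stack, and let $\mathcal D$ be the set of finished blocks.
> 3. Set $\mathcal D'\leftarrow\mathcal D$. While some block of $\mathcal D'$ sends at most $\frac14$ to the other blocks of $\mathcal D'$, remove it from $\mathcal D'$.
> 4. If $\mathcal D'\ne\emptyset$, merge two or more of its members into one open block and start the next iteration.
> 5. Otherwise, close the blocks of $P$, and then those of $\mathcal D$ in the order of their removal. Add the edges of $P$ and a cheap tree for each of these blocks to $F$.
> 6. Let $a$ be the weight just added to $F$. Let $b$ be the total budget of the blocks just closed that have size less than $\sigma$. Set $g\leftarrow g+a-100C\,b$.

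**Lemma 7.** *Algorithm 1 runs in polynomial time, and its output has the following properties.*

1. *The set $F$ consists of one tree from Lemma 6 for each block, together with at most $4k^2$ directed paths through disjoint sets of blocks. A path may consist of a single block.*
2. *Every block that is not on a path sends at least $\frac14$ to the roots and the earlier blocks.*
3. *$w(F)\le200\,C$.*

*Proof.* We first show that line 4 can be carried out. If $\mathcal D'\neq\emptyset$, then the edges between distinct members have total $x$-value more than $|\mathcal D'|/4$. Contract the members and ignore directions. Using minimum cuts, split the family recursively along cuts of value less than $\frac14$. If this ended with single members only, the total value would be at most $(|\mathcal D'|-1)/4$.

So we find a subfamily with at least two members and no such cut. Its union is a block, since any cut of the union either splits a member or is a cut of the contracted subfamily.

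The finished blocks have total size less than $\sigma$, so every merged block has size less than $\sigma$. Each iteration reduces the number of open blocks, which gives the running time.

If $P$ is nonempty in line 5, then blocks of total size at least $\sigma$ are closed. This happens at most $k/\sigma=4k^2$ times, which proves property 1.

All cheap edges of a finished block lead to roots, to closed blocks, to $P$, or to $\mathcal D$. They have value at least $\frac12$. When the block is removed in line 3, at most $\frac14$ of this value leads to the remaining members of $\mathcal D'$. This proves property 2.

Now consider an execution of line 6. A block of size at least $\sigma$ is a single vertex and can only be the last block of $P$. It contributes neither a tree edge nor an outgoing edge. Every other block contributes a cheap tree and at most one cheap edge. Hence
$$\lambda\cdot a\le100C\,\lambda\cdot b,\qquad\|a\|\le100C\,\|b\|,\qquad\|b\|\le2\sigma.$$
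The last inequality holds because the blocks discovered before the last one have total size less than $\sigma$.

Let $\Delta=a-100C\,b$. Then $g^+\cdot\Delta\le0$. Since $a,b\ge0$, we also have
$$\|\Delta\|_2^2\le\|a\|^2+(100C)^2\|b\|^2\le4\sigma(100C)^2\|b\|.$$
Consequently,
$$\|(g+\Delta)^+\|_2^2\le\|g^++\Delta\|_2^2\le\|g^+\|_2^2+4\sigma(100C)^2\|b\|.$$
Over all iterations, the values $\|b\|$ sum to at most $k$. Thus $\|g^+\|_2\le100C$ at the end. The vectors $b$ sum to at most $1$, so $w(F)\le g+100C\le200C$. ∎

### 3.4 Attaching and Balancing

*Proof of Theorem 3.* Run Algorithm 1, and call a block *hanging* if it is not on a path. We first attach the hanging blocks, then balance the degrees, and finally repair the defects.

**Attaching.** For each hanging block $S$, restrict $x$ to the edges from $S$ to roots and earlier blocks. Scale this vector to total value one and call it $y_S$. By Lemma 7, $y=\sum_Sy_S\le4x$.

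Let $p_S$ be the distribution of the tail of an edge drawn from $y_S$. Fix any $v_S\in S$, and put $d_1=\sum_S(\chi_{v_S}-p_S)$. By (1) and Lemma 4, we obtain $z_1$ with $0\le z_1\le8x$ and $\partial z_1=4\,\partial x-d_1$.

We define a flow in an auxiliary graph:

- The original edges carry $4x-y+z_1$.
- For each hanging block $S$, there is a new vertex $\hat S$. An edge $(v_S,\hat S)$ of weight zero carries the value one.
- Each edge $e$ in the support of $y_S$ has a copy with the same head and weight but with tail $\hat S$. This copy carries $y_S(e)$.

The new edges have net outflow $\partial y+d_1$ on $V$. So the whole flow has net outflow $8\,\partial x$ on $V$ and zero at the new vertices. Its weight is $4w(x)+w(z_1)\le12$.

Lemma 5 gives an integral flow of weight at most $24$. Its net outflow deviates by an integral vector $\varepsilon_0$ with $\|\varepsilon_0\|\le3k$, and the edges $(v_S,\hat S)$ still carry one. Call $S$ *good* if $\varepsilon_0(\hat S)=0$ and *bad* otherwise. At most $3k$ blocks are bad.

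If $S$ is good, exactly one copy leaves $\hat S$. Let $e_S$ be its original, and let $u_S\in S$ be the tail of $e_S$. Let $Y_1$ consist of the rounded flow on the original edges and the edges $e_S$ of the good blocks. Then $w(Y_1)\le24$, and
$$\partial Y_1=8\,\partial x+\sum_{S\text{ good}}(\chi_{u_S}-\chi_{v_S})+\varepsilon_1\qquad\text{with }\|\varepsilon_1\|\le9k.$$
Indeed, discarding the edges at a bad $\hat S$ changes the net outflow on $V$ by at most $2+\varepsilon_0(\hat S)\le3|\varepsilon_0(\hat S)|$ in norm.

**Balancing.** For each inner block $S$ of a path, let $v_S$ be the head of the path edge entering $S$, and let $u_S$ be the tail of the path edge leaving $S$. Let $T$ be the union of the trees in $F$, and put
$$d_2=\partial T+\sum_{S\text{ good or inner}}(\chi_{u_S}-\chi_{v_S}).$$
The blocks are disjoint, so Lemma 6 and (1) give
$$|d_2(A)|\le(16C+4)\,x(\delta(A))\le20C\,x(\delta(A))\qquad\text{for all }A\subseteq V.$$
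Both $d_2$ and $\partial x$ are integral. Apply Lemma 4 with $\beta=20C$, and then Lemma 5. This yields a multiset $Y_2$ with $w(Y_2)\le80C$ and $\|\partial Y_2-(20C\,\partial x-d_2)\|\le3k$.

The only terms of $\partial F$ that are missing from $d_2$ come from the two ends of each path. Hence
$$\partial(F+Y_1+Y_2)=(20C+8)\,\partial x+\varepsilon_2,\qquad\|\varepsilon_2\|\le9k+3k+8k^2\le20k^2.$$

**Repairing.** The vector $\varepsilon_2$ is integral. It sums to zero on each cluster because all edges lie within clusters. A short edge from a negative to a positive entry of $\varepsilon_2$ reduces its norm by two. So at most $10k^2$ short edges eliminate it.

Next, we join one vertex of each path and of each bad block to a root of its cluster by two opposite short edges. This takes at most $2(4k^2+3k)\le14k^2$ edges and preserves all net outflows.

Let $Y$ be the resulting multiset. It has the required net outflow, and
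$$w(Y)\le200C+24+80C+24\le328C.$$
Every block is connected by its tree. Paths and bad blocks are joined to roots directly. Every good block has an edge to a root or to an earlier block. By induction along the order of the blocks, every vertex is connected to a root. ∎

## 4 Ordered Decompositions

Let $\ell$ be a directed metric on $V$. That is, $\ell\ge0$, $\ell(v,v)=0$, and the triangle inequality holds. The *diameter* of a set is the largest distance between an ordered pair of its vertices. An *$\eta$-chain* is a sequence $v_1,v_2,\dots$ of vertices with $\ell(v_i,v_j)\le\eta$ for all $i\le j$.

With respect to an ordered partition $(V_1,\dots,V_s)$ of $V$, an edge $(u,v)$ is *backward* if the part containing $u$ comes after the part containing $v$.

**Lemma 8.** *Let $\eta>0$, and let a partition of $V$ into $m$ $\eta$-chains be given. We can compute a list of ordered partitions of $V$, using $n^{O(m)}$ arithmetic operations, such that:*

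1. *All parts have diameter at most $6\eta$.*
2. *For every multiset $H$ of edges, some partition in the list has at most $8m^2\ell(H)/\eta$ backward edges of $H$.*

*Proof.* We give a randomized construction and then list all its outcomes. It starts with the single part $V$ and has $m$ phases. In each phase, we draw one number $\xi\in[0,\eta)$ uniformly at random. We then replace each part $W$ of diameter more than $6\eta$ by an ordered partition of $W$.

Every new part will either have diameter at most $6\eta$ or meet fewer chains than $W$. After $m$ phases, property 1 follows.

**Layers.** Let $Q_1,\dots,Q_q$ be the nonempty restrictions of the chains to $W$. We define sets $K_0=\emptyset,K_1,K_2,\dots$, each of which is a union of initial segments of the $Q_j$.

Given $K_t$, let the *pivot* $p_j^t$ be the first vertex of $Q_j$ outside $K_t$. If $Q_j\subseteq K_t$, let it be the last vertex of $Q_j$. For $v\in W$, put
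$$\varphi_t(v)=\min_j\ell(v,p_j^t).$$
Let $K_{t+1}$ be the smallest union of initial segments that contains all $v\in W$ with $\varphi_t(v)\le2\eta$. These sets do not depend on $\xi$, and they grow strictly until they equal $W$.

Let $U_t=\{v\in W:\varphi_t(v)\le\eta+\xi\}$. The chain property gives
$$K_t\subseteq U_t\subseteq K_{t+1}\subseteq\{v\in W:\varphi_t(v)\le3\eta\}.\tag{2}$$
With $U_{-1}=\emptyset$, the *layers* $L_t=U_t\setminus U_{t-1}$ partition $W$. We order them by increasing $t$.

**Parts.** To split $L_t$, we go through the pivots
$$p_1^{t-1},\dots,p_q^{t-1},\;p_1^t,\dots,p_q^t,$$
omitting the first $q$ if $t=0$. For the current pivot $p$, let $A$ be the set of vertices $v\in L_t$ that have not yet been removed and satisfy $\ell(v,p)\le3\eta+\xi$. We remove $A$ and output first
$$A'=\{v\in A:\ell(p,v)>\eta+\xi\}$$
and then $A''=A\setminus A'$. Empty parts are dropped. Since $\varphi_t\le2\eta$ on $L_t$, the whole layer is eventually removed.

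The part $A''$ has diameter at most $(3\eta+\xi)+(\eta+\xi)\le6\eta$. We claim that $A'$ misses $Q_j$, where $Q_j$ is the chain of $p$.

If $p=p_j^{t-1}$, then $A$ is disjoint from $K_{t-1}$ by (2). If $p=p_j^t$, then $A$ is disjoint from $K_t$: by (2), the pivots with index $t-1$ have already removed all of $K_t\cap L_t$. In both cases, no vertex $v\in A\cap Q_j$ precedes $p$ on $Q_j$. So $\ell(p,v)\le\eta$, which proves the claim.

**Backward edges.** Fix $u,v\in W$, and let $t$ be the index with $v\in K_{t+1}\setminus K_t$. This index does not depend on $\xi$. By (2), $v$ lies in $L_t$ or $L_{t+1}$. If $u$ is placed after $v$, then one of the following holds for some $t'\in\{t,t+1\}$ or for some pivot $p$ with index $t-1$, $t$, or $t+1$:

- The vertex $u$ is in a later layer, and $\varphi_{t'}(v)\le\eta+\xi<\varphi_{t'}(u)$.
- The vertex $u$ is removed later from the same layer, and $\ell(v,p)\le3\eta+\xi<\ell(u,p)$.
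- We have $v\in A'$ and $u\in A''$, and $\ell(p,u)\le\eta+\xi<\ell(p,v)$.

By the triangle inequality, each of these at most $2+6m$ conditions confines $\xi$ to an interval of length at most $\ell(u,v)$. Thus $(u,v)$ becomes backward in a given phase with probability at most $8m\,\ell(u,v)/\eta$. Over all phases, the expected number of backward edges of $H$ is at most $8m^2\ell(H)/\eta$.

Finally, a phase depends on $\xi$ only through comparisons of $\eta+\xi$ and $3\eta+\xi$ with the $n^2$ distances. So it has at most $2n^2+1$ outcomes. We list all outcomes of the $m$ phases. For each $H$, one of them is at least as good as the expectation. ∎

## 5 Approximation Algorithm for Multi-Criteria Min-ATSP

We first assume that we are given $B\in\mathbb Q_{>0}^k$ such that some tour has weight at most $B$. Our goal is a tour of weight at most $714C\cdot B$.

### 5.1 Preprocessing

Replace every weight $w_i(e)$ by
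$$\frac{\lceil n^2w_i(e)/B_i\rceil}{2n^2}.$$
In Sections 5.1 and 5.2, $w$ denotes these new weights. The original $i$th weight of a walk is at most $2B_i$ times its new one.

Take a tour of original weight at most $B$, and list the vertices cyclically in the order of their first visits. Replace the walk between any two consecutive vertices by a simple path contained in it. The resulting tour has at most $n^2$ edges, so its new weight is at most $1$.

We define a multigraph $\hat G$ on $V$. It has an edge from $u$ to $v$ of weight $c$ whenever $c\le1$ and $G$ has a walk from $u$ to $v$ of weight exactly $c$. Empty walks give loops of weight zero. There are at most $(2n^2+1)^k$ vectors $c$, so a graph search on pairs (vertex, weight) computes $\hat G$ and a walk for each of its edges.

Any walk of weight at most $1$ in $\hat G$ can be replaced by a single edge of the same weight. Moreover, $\hat G$ contains a Hamiltonian cycle $\tilde H$ with $w(\tilde H)\le1$.

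Let $\ell$ be the shortest-path metric of $G$ for the lengths $\|w(e)\|$. Then $\ell(\tilde H)\le k$. The algorithm of Traub and Vygen [21] is a deterministic polynomial-time $23$ approximation for a single objective. It yields a Hamiltonian cycle of $\ell$-length at most $23k$.

Put $\eta=1/(6k^2)$, and cut this cycle greedily into maximal paths of length at most $\eta$. This partitions $V$ into $m\le138k^3+1$ $\eta$-chains. We apply Lemma 8 and call the parts *clusters*.

All clusters have diameter at most $1/k^2$. So $\hat G$ has a short edge from any vertex of a cluster to any other. In at least one partition of the list, $\tilde H$ has at most
$$r_{\max}=48m^2k^3=O(k^9)$$
backward edges.

### 5.2 Plans

Fix an ordered partition $(V_1,\dots,V_s)$ from the list. A *plan* consists of vectors $x^1,\dots,x^s$ and of walks $Z_1,\dots,Z_r$ in $\hat G$, where $1\le r\le r_{\max}$. We require the following.

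- **(P1)** Each $Z_j$ leads from a vertex $h_j$ to $h_{j+1}$, where $h_{r+1}=h_1$. The walks have total weight at most $1$.
- **(P2)** The edges of $Z_j$ alternate between *links* and *jumps*, starting and ending with a link. Every jump lies within one cluster, and the indices of these clusters increase strictly along $Z_j$.
- **(P3)** Let $J_t$ be the multiset of jumps in $V_t$, and let $R_t$ be the set of their endpoints. The vector $x^t$ assigns values in $[0,1]$ to the non-loop edges within $V_t$, and
$$\partial x^t=\partial J_t,\qquad w(x^t)\le w(J_t),\qquad x^t(\delta^+(S))\ge1\quad\text{for all }\emptyset\ne S\subseteq V_t\setminus R_t.$$

Note that (P3) forces $R_t\ne\emptyset$, since no edge of $x^t$ leaves $V_t$.

**Lemma 9.** *If $\tilde H$ has at most $r_{\max}$ backward edges, then a plan exists.*

*Proof.* Delete the backward edges from $\tilde H$. If there are none, delete one arbitrary edge. Each of the remaining $r\le r_{\max}$ paths visits clusters in increasing order and meets each cluster in at most one subpath. Let $h_j$ be the first vertex of the $j$th path along $\tilde H$.

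Replace each such subpath by a jump with the same ends and the same weight. The links of $Z_j$ are a loop of weight zero at $h_j$, the edges of the $j$th path between clusters, and the deleted edge that follows the path. This gives (P1) and (P2).

Let $x^t$ be the incidence vector of the subpaths in $V_t$. Then $\partial x^t=\partial J_t$ and $w(x^t)=w(J_t)$. Every vertex of $V_t$ lies on a subpath that ends in $R_t$, which gives the cut constraints. ∎

**Lemma 10.** *In time $n^{O(k\,r_{\max})}$, we can find a plan or determine that none exists.*

*Proof.* We try all $r$ and all $h_1,\dots,h_r$, and we process the clusters in order. A state records the current last vertex of each walk and the total weight used so far. Initially, the $j$th walk is at $h_j$ and the weight is zero. Only states of weight at most $1$ are kept, so there are at most $n^r(2n^2+1)^k$ states per cluster.

To process $V_t$, we extend some of the walks by a link and a jump within $V_t$. There are $n^{O(kr)}$ ways to do so. A choice is allowed if the linear program (P3) is feasible. This program depends only on $J_t$. The ellipsoid method solves it in polynomial time, with minimum cuts for separation.

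After $V_s$, we try all last links to the vertices $h_{j+1}$ and check the total weight. Plans exist exactly if this search succeeds, and we recover one by tracing back. ∎

**Lemma 11.** *From a plan, we can compute a tour of weight at most $357\,C$ in time $n^{O(k)}$.*

*Proof.* Let $I$ be the multiset of links and $J$ the multiset of jumps. Put $x=\sum_tx^t$ and $R=\bigcup_tR_t$. Together with the non-loop edges of $\hat G$ within clusters, they form a fractional instance. Property (F1) was shown above, and (F2) and (F3) follow from (P1) and (P3).

Let $Y$ be given by Theorem 3. Since $I+J$ is a closed walk, we have $\partial I=-\partial J=-\partial x$. Hence, in the multiset
$$Y+(20C+8)\,I+(I+J),$$
every vertex has equal in- and out-degree. This multiset is connected, because $I+J$ visits all roots and $Y$ connects every vertex to a root. Its weight is at most $328C+(20C+8)+1\le357C$.

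We take an Eulerian cycle and replace each edge by the corresponding walk in $G$. ∎

### 5.3 Pareto Curves

If all weights are zero, any tour will do. Otherwise, let $w_{\min}$ and $w_{\max}$ be the smallest and largest positive entries of the original weights. Let $\mathcal B$ consist of all numbers
$$2^j\cdot\frac{w_{\min}}{715C},\qquad j=0,1,2,\dots,$$
that do not exceed $2n^2w_{\max}$.

> **Algorithm 2: Approximation algorithm for $k$-criteria Min-ATSP**
>
> **Input:** a strongly connected directed multigraph $G$ with weights $w:E\to\mathbb Q_{\ge0}^k$
>
> **Output:** a $1428\,C$ approximate Pareto curve $\mathcal P$
>
> Set $\mathcal P\leftarrow\emptyset$. For every $B\in\mathcal B^k$, do the following.
>
> 1. Round the weights, and compute $\hat G$ and $\ell$.
> 2. Compute a $23$ approximate tour for $\ell$. If it is longer than $23k$, skip this $B$.
> 3. Cut the tour into $\eta$-chains, and compute the list of Lemma 8.
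> 4. For every partition in the list, search for a plan. If one is found, add the tour of Lemma 11 to $\mathcal P$.

*Proof of Theorem 2.* We start with the approximation ratio. Let $H^*$ be any tour. As in Section 5.1, we may assume that it has at most $n^2$ edges. For each $i$, let $B_i$ be the smallest element of $\mathcal B$ with $B_i\ge w_i(H^*)$.

For this $B$, one of the partitions admits a plan by Lemmas 8 and 9. By Lemmas 10 and 11, the algorithm finds a tour $H$ whose original weight satisfies
$$w_i(H)\le2B_i\cdot357C=714C\cdot B_i\qquad\text{for all }i.$$
If $w_i(H^*)>0$, then $B_i\le2w_i(H^*)$, and so $w_i(H)\le1428C\cdot w_i(H^*)$. If $w_i(H^*)=0$, then $B_i=w_{\min}/(715C)$. In this case $w_i(H)<w_{\min}$, which forces $w_i(H)=0$.

As for the running time, there are $N^{O(k)}$ vectors $B$. Each gives $n^{O(k^3)}$ partitions, and each partition is handled in time $n^{O(k^{10})}$. All steps are deterministic. ∎

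**Remark 12.** If $k$ is part of the input, no constant ratio can be achieved in polynomial time on multigraphs unless $\mathrm{NP}=\mathrm{ZPP}$. To see this, consider vector scheduling, where jobs with load vectors are assigned to machines so as to minimize the largest coordinate of any machine's load. Chekuri and Khanna [5] showed that this problem has no polynomial-time constant-factor approximation unless $\mathrm{NP}=\mathrm{ZPP}$. It is encoded by a directed cycle with one bundle of parallel edges per job, one edge of the bundle per machine, and one objective per machine and coordinate.

## 6 Concluding Remarks

We have shown that multi-criteria Min-ATSP has a deterministic approximation algorithm whose ratio is independent of both the number of vertices and the number of objectives. The ratio is a fixed multiple of the thin tree constant. Randomized computations of Pareto curves of cycle covers, on which the $\log n+\varepsilon$ approximation relies, are not needed.

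Two questions remain. Can the ratio be brought close to the best ratio for a single objective, perhaps without thin trees? And can the running time be reduced? The rounding of Section 3 is already polynomial in $k$, and the large exponent comes from the reduction to clusters of small diameter.
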